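\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\def\Div{\mathop{\rm div}\nolimits}
\def\capa{\mathop{\rm cap}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\title[Domain convergence on moving domains]{Domain convergence for parabolic systems on arbitrary moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the perturbations of an arbitrary bounded open subset of space-time under which the solutions of parabolic Dirichlet problems converge. Two conditions on thermal capacity are necessary and sufficient. If one particular solution of one real scalar equation converges, then so do all solutions of all strongly monotone Lipschitz systems with measurable coefficients, with a H\"older estimate. In particular, stability of a moving domain in the sense of Keldysh does not depend on the coefficients, although regularity of its boundary points does. Uniform convergence towards a regular domain is characterized as well.
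\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

How the solution of a boundary value problem depends on the underlying open set is a classical question. It goes back to Keldysh \cite{Kel41}, and it is basic for shape optimization \cite{BB05} and for homogenization \cite{DG94}. For parabolic problems on domains which do not move, the answer is the following.

\begin{thm}\label{th:1.1}
Let $\Omega_n,\Omega$ be open subsets of a ball. The following are equivalent:
\begin{itemize}
\item[(i)] $H^1_0(\Omega_n)\to H^1_0(\Omega)$ in the sense of Mosco \cite{Mos69};
\item[(ii)] for all data, the solutions of the heat equation on $(0,T)\times\Omega_n$ with Dirichlet boundary conditions converge in $L^2$ to the solution on $(0,T)\times\Omega$;
\item[(iii)] the same holds for each uniformly parabolic linear equation in divergence form with bounded measurable coefficients.
\end{itemize}
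\end{thm}

We refer to \cite{BDM87,Dan96,Are01,SaN11}. Arendt, Chalendar and Moletsane \cite{ACM23} used semigroups generated by multivalued operators to show that, under suitable conditions on the sets, the convergence in (ii) is uniform away from $t=0$. These results rest on the corresponding elliptic problem. For moving domains the elliptic problems on the time slices do not contain enough information: the removal of a single slice changes the solution at all later times.

Moving domains have been studied since Lions \cite{Lio57}, mainly with regard to existence and uniqueness; see \cite{BHL97,Sav97,CNO17,BDSS18} and the recent papers \cite{SSSS25,OR26}. We know of no counterpart of Theorem~\ref{th:1.1} for them. One might even doubt that the heat equation still governs the other equations. Indeed, by Petrovskii's criterion \cite{Pet35} a boundary point can be regular for $\partial_t-\Delta$ and irregular for $\partial_t-\frac12\Delta$ (see \cite{JKL26} for recent Wiener-type tests). We show here that a complete counterpart exists, with no hypothesis on the domains, and that it covers nonlinear systems.

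Let $B\subset\R^d$ be an open ball, $d\geq1$, and let $Q=[0,T)\times B$. By a \emph{domain} we mean any relatively open subset $D$ of $Q$. Its slices are $D(t)=\{x:(t,x)\in D\}$. We consider the problem
\begin{equation}\label{eq:1.1}
\begin{gathered}
\partial_tu-\Div\big(a(t,x,\nabla u)+F\big)=f\ \mbox{ in }D,\\
u=0\ \mbox{ outside }D,\qquad u(0)=u_0\ \mbox{ on }D(0),
\end{gathered}
\end{equation}
where $u$ takes values in $\R^N$ and the \emph{data} $f,F,u_0$ are square integrable. The field $a$ is measurable in $(t,x)$, satisfies $a(t,x,0)=0$, and for some $\Lambda\geq1$ and all $\xi,\xi'\in\R^{N\times d}$,
\begin{equation}\label{eq:1.2}
\begin{gathered}
(a(t,x,\xi)-a(t,x,\xi'))\cdot(\xi-\xi')\geq\Lambda^{-1}|\xi-\xi'|^2,\\
|a(t,x,\xi)-a(t,x,\xi')|\leq\Lambda|\xi-\xi'|.
\end{gathered}
\end{equation}
We call such a field a \emph{system}. Linear equations with complex coefficients are included. So are boundary values $g\in H^1(Q)$, since $u-g$ solves a problem of the same form. The solution $u_D$ of \eqref{eq:1.1} is defined in Section~\ref{sec:4} by penalization. It is a weak solution with $u_D(t)\in H^1_0(D(t))$ for almost all $t$, so it is the usual solution whenever such solutions are unique.

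If $N=1$ and $a(t,x,\xi)=A(t,x)\xi$ satisfies \eqref{eq:1.2}, we call $A$ a \emph{real elliptic matrix}; symmetry is not required. The solution for $f=1$, $F=0$, $u_0=1$ is then the \emph{torsion function} $w^A_D$. By $\capa$ we denote the classical thermal capacity, which is recalled in Section~\ref{sec:4}. Our main result is the following.

\begin{thm}\label{th:1.2}
Let $D_n,D$ be arbitrary domains. The following are equivalent:
\begin{itemize}
\item[(i)]
\begin{itemize}
\item[(a)] $\capa(K\setminus D_n)\to0$ for each compact $K\subset D$, and
\item[(b)] $\liminf_{n}\capa(U\setminus D_n)\geq\capa(U\setminus D)$ for each relatively open $U\subset Q$;
\end{itemize}
\item[(ii)] $w^A_{D_n}\to w^A_D$ weakly in $L^2(Q)$ for some real elliptic matrix $A$;
\item[(iii)] $u_{D_n}\to u_D$ in $L^2(Q)$ for every system and all data.
\end{itemize}
In that case, for fixed $\Lambda$, $F$ and $u_0$, the convergence in {\rm(iii)} is uniform with respect to the system and to $f$ in bounded subsets of $L^2$.
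\end{thm}

Behind this theorem lies an estimate. For two domains put
\[
\rho_A(D,D')=\iint_Q\big(w^A_D+w^A_{D'}-2w^A_{D\cap D'}\big).
\]
The integrand is non-negative. For $A=I$, this quantity is the $L^1$-distance between the Brownian exit times from $D$ and $D'$.

\begin{thm}\label{th:1.3}
Let $\Lambda\geq1$, $p>2$ and
\[
\theta=\tfrac12\min\Big\{\frac1{36\Lambda^4},\ 1-\frac2p,\ \frac1{d+2}\Big\}.
\]
There is a constant $C=C(\Lambda,p,Q)$ such that
\[
\|u_D-u_{D'}\|_{L^2(Q)}\leq C\rho_A(D,D')^\theta\big(\|f\|_2+\|F\|_p+\|u_0\|_p\big)
\]
for all domains $D,D'$, and for each system $a$ and each real elliptic matrix $A$ with constant $\Lambda$. Moreover,
\[
\rho_I(D,D')\leq T(T+1)\capa(D\triangle D').
\]
\end{thm}

No relation between $a$ and $A$ is assumed. The exponent has to tend to $0$ as $\Lambda\to\infty$, and the real equation in Theorem~\ref{th:1.2}\,(ii) cannot be replaced by $\partial_t-c\Delta$ for any non-real $c$. Both facts are shown in Example~\ref{ex:5.3}.

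Condition (i) is modelled on the elliptic criteria of Bucur (see \cite{Buc99,BB05}). For the heat equation alone we handle it by stopping times, a point of view due to Baxter, Chacon and Jain \cite{BCJ86} and to Baxter, Dal Maso and Mosco \cite{BDM87}. The real difficulty is to pass to other equations. The capacities of different scalar operators are comparable (see \cite{JKL26}), but this does not transfer (b), which leaves no room for a constant. For systems there is neither a maximum principle nor a diffusion process.

Our tool is an energy estimate whose weight is a small power of a supersolution of the \emph{backward} scalar problem. Weights satisfying a Hamilton--Jacobi inequality go back to Aronson \cite{Aro67}. For elliptic problems, Davies \cite{Dav00} obtained H\"older rates from weighted estimates, assuming a Hardy inequality. Test functions built from torsion functions are used in the elliptic theory by Dal Maso and Garroni \cite{DG94}, and for nonlinear systems by Casado-D\'{\i}az and Garroni \cite{CG00}. The new point is that the \emph{difference} of two backward torsion functions is an admissible weight. It is small, and it produces exactly the Hardy terms needed to cut a solution off.

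Section~\ref{sec:2} contains the weighted estimate, and Section~\ref{sec:3} applies it to two equations with different absorption terms. In Section~\ref{sec:4} we construct $u_D$ and prove Theorem~\ref{th:1.3}. Theorem~\ref{th:1.2} is proved in Section~\ref{sec:5}. Stable domains are characterized in Section~\ref{sec:6}, and Section~\ref{sec:7} deals with uniform convergence.

\section{A weighted energy estimate}\label{sec:2}

It is convenient to have no outer boundary. We take a cube containing $\overline B$ in its interior and identify opposite faces. This gives a torus $\T$, and we let $S=[0,T)\times\T$. Integrals $\int$ and $\iint$ without subscript are taken over $\T$ and $S$. From now on coefficients and data are given on $S$; the way in which they are extended from $Q$ will turn out to be irrelevant. We write $a(\xi)$ for $a(t,x,\xi)$ and put
\[
{\mathcal W}=L^2(0,T;H^1(\T))\cap H^1(0,T;H^{-1}(\T))\subset C([0,T];L^2(\T)),
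\]
for scalar as well as for vector-valued functions.

A \emph{potential} is a bounded Borel function $V:S\to[0,\infty)$. By the theory of monotone operators \cite[Chapter 2]{Lio69}, there is a unique $u_V\in{\mathcal W}$ such that
\begin{equation}\label{eq:2.1}
\partial_tu_V-\Div(a(\nabla u_V)+F)+Vu_V=f,\qquad u_V(0)=u_0 .
\end{equation}
Testing with $u_V$ gives
\begin{equation}\label{eq:2.2}
\sup_t\|u_V(t)\|_2^2+\iint\big(|\nabla u_V|^2+V|u_V|^2\big)\leq C\big(\|f\|_2^2+\|F\|_2^2+\|u_0\|_2^2\big)
\end{equation}
with $C=C(\Lambda,T)$. The same estimate holds for differences. Thus $u_V$ is Lipschitz continuous in the data, uniformly in $V$ and $a$.

Let $A$ be a real elliptic matrix with the same constant $\Lambda$, and put
\[
Ly=\partial_ty-\Div(A\nabla y),\qquad L^*y=-\partial_ty-\Div(A^{\top}\nabla y).
\]
We define $w_V,v_V\in{\mathcal W}$ by
\[
(L+V)w_V=1,\quad w_V(0)=1;\qquad (L^*+V)v_V=1,\quad v_V(T)=0.
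\]
By the maximum principle, $0\leq w_V\leq T+1$ and $0\leq v_V\leq T$, and both functions decrease when $V$ increases. If $y\in{\mathcal W}$ and $(L+V)y=g\in L^2(S)$, then integration by parts gives
\begin{equation}\label{eq:2.3}
\iint y=\iint g\,v_V+\int y(0)v_V(0).
\end{equation}

Throughout we let $\alpha=1/(36\Lambda^4)$.

\begin{lem}\label{lem:2.1}
Assume that $A$ and $V$ are smooth. Let $y_1,y_2>0$ be smooth on $[0,T]\times\T$ and satisfy $(L^*+V)y_i=r_iy_i$ with $r_i\geq0$. Put
\[
\phi=(y_1y_2)^\alpha,\qquad h=\big(|\nabla\log y_1|^2+|\nabla\log y_2|^2\big)^{1/2},\qquad r=r_1+r_2.
\]
Let $z\in{\mathcal W}$ satisfy $\partial_tz-\Div(J+R)+Vz=g$, where $J,R,g\in L^2(S)$ and
\begin{equation}\label{eq:2.4}
J\cdot\nabla z\geq\Lambda^{-1}|\nabla z|^2,\qquad |J|\leq\Lambda|\nabla z|.
\end{equation}
Then, with $C=C(\Lambda)$,
\[
\iint\big(|\nabla z|^2+(h^2+r)|z|^2\big)\phi\leq C\int|z(0)|^2\phi(0)+C\iint\big(|R|^2+|g||z|\big)\phi .
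\]
\end{lem}

\begin{proof}
The function $\psi_i=\log y_i$ satisfies
\begin{equation}\label{eq:2.5}
\partial_t\psi_i=-\Div(A^\top\nabla\psi_i)-A\nabla\psi_i\cdot\nabla\psi_i+V-r_i .
\end{equation}
Let $\psi=\psi_1+\psi_2$. Then $\phi=e^{\alpha\psi}$, $|\nabla\psi|^2\leq2h^2$, and
\[
\partial_t\psi\leq-\Div(A^\top\nabla\psi)-\Lambda^{-1}h^2+2V-r .
\]
Testing the equation with $z\phi$, we obtain
\begin{align*}
\frac12\frac d{dt}\int|z|^2\phi={}&-\int(J+R)\cdot(\nabla z+\alpha\,z\otimes\nabla\psi)\,\phi\\
&+\int\Big(g\cdot z-V|z|^2+\frac\alpha2|z|^2\partial_t\psi\Big)\phi .
\end{align*}
The second derivatives of $\psi$ are integrated by parts:
\begin{align*}
-\int|z|^2\phi\,\Div(A^\top\nabla\psi)&=\int\big(\nabla|z|^2+\alpha|z|^2\nabla\psi\big)\cdot A^\top\nabla\psi\ \phi\\
&\leq\int\big(4\Lambda h|z||\nabla z|+2\alpha\Lambda h^2|z|^2\big)\phi .
\end{align*}
The terms containing $V$ add up to $-(1-\alpha)V|z|^2\leq0$. Hence
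\begin{align*}
\frac12\frac d{dt}\int|z|^2\phi\leq\int\Big(&-\frac1\Lambda|\nabla z|^2+4\alpha\Lambda h|z||\nabla z|+\Big(\alpha^2\Lambda-\frac\alpha{2\Lambda}\Big)h^2|z|^2\\
&-\frac\alpha2r|z|^2+|R|\big(|\nabla z|+2\alpha h|z|\big)+|g||z|\Big)\phi .
\end{align*}
Now $4\alpha\Lambda h|z||\nabla z|\leq\frac1{2\Lambda}|\nabla z|^2+8\alpha^2\Lambda^3h^2|z|^2$ and $9\alpha^2\Lambda^3=\frac\alpha{4\Lambda}$. So the sum of the first three terms is at most
\[
-\frac1{2\Lambda}|\nabla z|^2-\frac\alpha{4\Lambda}h^2|z|^2 .
\]
It remains to apply Young's inequality to the term containing $R$ and to integrate over $(0,T)$.
\end{proof}

\section{Comparison of absorption terms}\label{sec:3}

The following theorem is the core of the paper. It bounds the effect of additional absorption on the system by its effect on the scalar operator $L^*$. The constant does not depend on the size of the potentials.

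\begin{thm}\label{th:3.1}
Let $V_1\leq V_2$ be potentials, $u_i=u_{V_i}$ and $b=v_{V_1}-v_{V_2}$. Then $\iint|u_1-u_2|^2\leq C{\mathcal E}$, where $C=C(\Lambda,T)$ and
\[
{\mathcal E}=\int|u_0|^2b(0)^\alpha+\iint\big(|F|^2+|f|(|u_1|+|u_2|)\big)b^\alpha .
\]
\end{thm}

\begin{proof}
a) \emph{Regularization.} We may assume that $A,V_1,V_2$ are smooth. In fact, extend them by $I,0,0$ outside the time interval and mollify. This preserves $\Lambda$ and the order of the potentials, and the mollifications converge boundedly and almost everywhere. By the energy estimate, the corresponding functions $u_i$ and $b$ converge in $C([0,T];L^2)$. Since $0\leq b\leq T$, both sides of the inequality converge.

Let $0<\varepsilon<1$ and let $v_i$ solve $(L^*+V_i)v_i=1$ with $v_1(T)=2\varepsilon$ and $v_2(T)=\varepsilon$. Then $|v_i-v_{V_i}|\leq2\varepsilon$. So it suffices to prove the estimate for $b=v_1-v_2$ with a constant independent of $\varepsilon$. With $W=V_2-V_1\geq0$ we have
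\begin{equation}\label{eq:3.1}
(L^*+V_1)b=Wv_2,\qquad (L^*+V_2)v_1=1+Wv_1 .
\end{equation}
The functions $v_1,v_2,b$ are smooth and strictly positive on $[0,T]\times\T$, and $v_1=v_2+b\leq T+2$. Denote by $\phi_1,h_1$ the functions of Lemma~\ref{lem:2.1} for the pair $(v_1,b)$, and by $\phi_2,h_2$ those for the pair $(v_1,v_2)$.

b) \emph{An estimate for $u_1$.} We apply Lemma~\ref{lem:2.1} to $u_1$, with the potential $V_1$, the pair $(v_1,b)$, and $J=a(\nabla u_1)$, $R=F$, $g=f$. Since $\phi_1\leq Cb^\alpha$, this gives
\begin{equation}\label{eq:3.2}
\iint\Big(|\nabla u_1|^2+\Big(h_1^2+\frac1{v_1}+\frac{Wv_2}b\Big)|u_1|^2\Big)\phi_1\leq C{\mathcal E}.
\end{equation}

c) \emph{Change of weight.} Let $\sigma=\log(v_1/v_2)$, $E=\{\sigma>1\}$ and $E_0=\{1<\sigma<2\}$. On $E$ we have $v_2\leq b$ and $v_1\leq2b$; in particular $\phi_2\leq\phi_1$ there. On $E_0$ we also have $v_1\leq e^2v_2$. Thus the identity
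\[
v_2\nabla\log v_2=v_1\nabla\log v_1-b\nabla\log b
\]
shows that $h_2\leq Ch_1$ on $E_0$. Finally, on $\{\sigma<2\}$ we have $v_2/b\geq e^{-2}$, and so
\[
\phi_2=(v_2/b)^\alpha\phi_1\leq e^2(v_2/b)\phi_1 .
\]
Put
\[
Y=1_E\big(|\nabla u_1|^2+|F|^2\big)+1_{E_0}\Big(h_2^2+\frac1{v_2}\Big)|u_1|^2+1_{\{\sigma<2\}}W|u_1|^2 .
\]
These observations and \eqref{eq:3.2} imply that
\begin{equation}\label{eq:3.3}
\iint Y\phi_2\leq C{\mathcal E}.
\end{equation}

d) \emph{The cut-off.} Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Let
\[
\chi=\eta(\sigma),\qquad m=h_2^2+W+\frac1{v_2}.
\]
Subtracting the equations \eqref{eq:2.5} for $\log v_1$ and $\log v_2$, we see that $|\partial_t\sigma+\Div(A^\top\nabla\sigma)|\leq Cm$. Moreover $|\nabla\sigma|\leq2h_2$. By the chain rule,
\begin{equation}\label{eq:3.4}
\partial_t\chi=-\Div(A^\top\nabla\chi)+\kappa,\quad|\kappa|\leq C1_{E_0}m,\quad|\nabla\chi|\leq C1_{E_0}h_2 .
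\end{equation}
Let $z=u_2-\chi u_1\in{\mathcal W}$. From \eqref{eq:2.1}, \eqref{eq:3.4} and the product rule we obtain
\[
\partial_tz-\Div(J+R)+V_2z=g,\qquad z(0)=(1-\chi(0))u_0,
\]
where
\begin{align*}
J&=a(\nabla u_2)-a(\nabla(\chi u_1)),\\
R&=a(\nabla(\chi u_1))-\chi a(\nabla u_1)+(1-\chi)F+u_1\otimes A^\top\nabla\chi,\\
g&=(1-\chi)f+(a(\nabla u_1)+F)\nabla\chi-(\nabla u_1)A^\top\nabla\chi-\kappa u_1-W\chi u_1 .
\end{align*}
By \eqref{eq:1.2}, $J$ satisfies \eqref{eq:2.4}. Outside $E$ we have $\chi=1$ and $\nabla\chi=0$, so that $R=0$ there. Outside $\{\sigma<2\}$ we have $\chi=0$. Therefore \eqref{eq:3.4} gives
\[
|R|^2\leq CY,\qquad|g|\leq1_E|f|+C(mY)^{1/2}.
\]

e) \emph{Conclusion.} We apply Lemma~\ref{lem:2.1} to $z$, with the potential $V_2$ and the pair $(v_1,v_2)$. By \eqref{eq:3.1}, $r=1/v_1+W+1/v_2$, so that $h_2^2+r\geq m$. Using \eqref{eq:3.3}, the inequality $\phi_2\leq\phi_1\leq Cb^\alpha$ on $E$, and $|z|\leq|u_1|+|u_2|$, we find
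\[
\iint m|z|^2\phi_2\leq C{\mathcal E}+C{\mathcal E}^{1/2}\Big(\iint m|z|^2\phi_2\Big)^{1/2}.
\]
The left-hand side is finite, and hence it is at most $C{\mathcal E}$. But
\[
m\phi_2\geq v_1^\alpha v_2^{\alpha-1}\geq v_1^{2\alpha-1}\geq(T+2)^{-1}.
\]
Thus $\iint|z|^2\leq C{\mathcal E}$. On $E$ we have $\phi_1/v_1\geq\frac12v_1^{2\alpha-1}$, so \eqref{eq:3.2} gives $\iint_E|u_1|^2\leq C{\mathcal E}$. Since $u_2-u_1=z-(1-\chi)u_1$, the theorem follows.
\end{proof}

For two potentials we write $V\vee V'$ for their maximum and let
\[
\rho_A(V,V')=\iint(w_V+w_{V'}-2w_{V\vee V'}).
\]

\begin{cor}\label{cor:3.2}
With $p$ and $\theta$ as in Theorem~\ref{th:1.3} and $C=C(\Lambda,p,S)$, all potentials $V,V'$ satisfy
\[
\|u_V-u_{V'}\|_2\leq C\rho_A(V,V')^\theta\big(\|f\|_2+\|F\|_p+\|u_0\|_p\big).
\]
\end{cor}

\begin{proof}
Comparing both solutions with $u_{V\vee V'}$, we may assume that $V\leq V'$. Let $b=v_V-v_{V'}$. By \eqref{eq:2.3},
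\[
\rho:=\rho_A(V,V')=\iint b+\int b(0).
\]
Since $0\leq b\leq T$, we have $b^\alpha\leq Cb^{2\theta}$. Moreover $\frac2p+2\theta\leq1$ and $\frac12+\frac d{2d+4}+2\theta\leq1$. So H\"older's inequality gives
\[
{\mathcal E}\leq C\rho^{2\theta}\Big(\|u_0\|_p^2+\|F\|_p^2+\|f\|_2\big(\|u_V\|_{2+4/d}+\|u_{V'}\|_{2+4/d}\big)\Big).
\]
The last two norms are controlled by \eqref{eq:2.2} and the embedding of $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ into $L^{2+4/d}(S)$.
\end{proof}

\section{The Dirichlet problem on arbitrary domains}\label{sec:4}

We now impose the boundary condition by a large absorption term. This is the classical penalty method (see \cite[Chapter 3]{Lio69}, \cite{AB93}, \cite{ABL20}). Since the complement of $D$ may contain null sets which matter, the absorption has to start slightly inside $D$.

By a \emph{path} we mean a map $X$ from $[s,T]$ to $\T$ or $\R^d$ which is H\"older continuous with exponent $\frac13$. Its exit time from a domain $D$ is
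\[
\tau^s_D=\min\{t\in[s,T]:(t,X_t)\notin D\}.
\]

\begin{defn}\label{def:4.1}
A sequence of potentials $V_k$ \emph{penalizes} $D$ if, for each $s\in[0,T)$ and each path on $[s,T]$, the integral $\int_s^tV_k(r,X_r)\,dr$ tends to $0$ when $s\leq t<\tau^s_D$, and to $\infty$ when $\tau_D^s<t<T$.
\end{defn}

An example is
\[
V^D_k=k^4\,1_{\{\dist(\cdot,\,S\setminus D)<1/k\}}.
\]
Indeed, $V_k^D$ eventually vanishes on each compact subset of $D$, and after its exit time a path stays in $\{V_k^D=k^4\}$ for a time at least of order $k^{-3}$. Subsequences of penalizing sequences are penalizing. If $(V_k)$ penalizes $D$ and $(V'_k)$ penalizes $D'$, then $(V_k\vee V_k')$ penalizes $D\cap D'$.

Let $\PP_{s,x}$ be the law of Brownian motion with generator $\Delta$, started at time $s$ in $x$. It is carried by paths in the above sense. The $\sigma$-finite measure $\PP=\int_{\R^d}\PP_{0,x}\,dx$ is stationary: under $\PP$, the law of $(X_t)_{t\geq s}$ is $\int_{\R^d}\PP_{s,x}\,dx$. For a $\sigma$-compact set $E\subset Q$ let $H(E)$ be the event that $(t,X_t)\in E$ for some $t$, and put
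\[
\capa(E)=\PP(H(E)).
\]
This is the probabilistic form of the \emph{thermal capacity} (see \cite{Wat78,Doo84}), and it is the only form we use. It is finite, invariant under translations, and equal to the supremum of $\capa(K)$ over compact $K\subset E$. Finally, let $\mu$ be the sum of Lebesgue measure on $[0,T)$ and the unit mass at $0$.

\begin{prop}\label{prop:4.2}
If $(V_k)$ penalizes $D$, then $u_{V_k}$ converges in $L^2(S)$ and weakly in $L^2(0,T;H^1(\T))$. The limit $u_D$ does not depend on the sequence. Moreover, for all domains $D,D'$,
\begin{equation}\label{eq:4.1}
\rho_I(D,D')=\int\!\!\int|\tau^s_D-\tau^s_{D'}|\,\mu(ds)\,d\PP .
\end{equation}
\end{prop}

\begin{proof}
Take $A=I$. By the Feynman--Kac formula on $\T$ and dominated convergence,
\[
v_{V_k}(s,x)=\EE_{s,x}\int_s^T\exp\Big(-\int_s^tV_k(r,X_r)\,dr\Big)dt\longrightarrow\EE_{s,x}(\tau_D^s-s).
\]
The limit vanishes for $x\notin B$. For $x\in B$ it is the same on $\T$ and on $\R^d$. By \eqref{eq:2.3} and stationarity,
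\begin{equation}\label{eq:4.2}
\iint w_{V_k}\longrightarrow\int\!\!\int(\tau^s_D-s)\,\mu(ds)\,d\PP .
\end{equation}
Suppose that $(V_k')$ also penalizes $D$. Then so does $(V_k\vee V_k')$, and \eqref{eq:4.2} shows that $\rho_I(V_k,V_k')\to0$. For bounded data, Corollary~\ref{cor:3.2} gives $u_{V_k}-u_{V'_k}\to0$ in $L^2(S)$. By the uniform Lipschitz dependence on the data, this holds for all data. Applied to two subsequences of $(V_k)$, it shows that $(u_{V_k})$ is a Cauchy sequence. It also shows that the limit is independent of the sequence. Weak convergence follows from \eqref{eq:2.2}. Since $\tau^s_{D\cap D'}=\min\{\tau_D^s,\tau^s_{D'}\}$, \eqref{eq:4.2} implies \eqref{eq:4.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1.3}]
Extend the data by zero, apply Corollary~\ref{cor:3.2} to $V^D_k$ and $V_k^{D'}$, and let $k\to\infty$. The last assertion follows from \eqref{eq:4.1}, because the integrand is at most $T$ and vanishes outside $H(D\triangle D')$.
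\end{proof}

We next check that $u_D$ deserves to be called the solution of \eqref{eq:1.1}. We write $D'\Subset D$ if $D'$ is a domain contained in a compact subset of $D$. Note that functions in $C_c^\infty(D)$ need not vanish at $t=0$.

\begin{prop}\label{prop:4.3}
Let $D$ be a domain.
\begin{itemize}
\item[(a)] If $D_j$ is an increasing sequence of domains with union $D$, then $u_{D_j}\to u_D$ in $L^2(S)$.
\item[(b)] $u_D\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ vanishes almost everywhere outside $D$, and $u_D(t)\in H_0^1(D(t))$ for almost all $t$.
\item[(c)] For all $\zeta\in C_c^\infty(D;\R^N)$,
\[
\iint\big((a(\nabla u_D)+F)\cdot\nabla\zeta-u_D\cdot\partial_t\zeta\big)=\iint f\cdot\zeta+\int u_0\cdot\zeta(0).
\]
\item[(d)] $u_D$ depends only on the restrictions of $a,f,F$ to $D$ and of $u_0$ to $D(0)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) A compact piece of the graph of a path which lies in $D$ lies in some $D_j$. Hence $\tau_{D_j}^s\to\tau_D^s$, and $\rho_I(D_j,D)\to0$ by \eqref{eq:4.1}. For bounded data we conclude by the limit form of Corollary~\ref{cor:3.2}, and for general data by approximation.

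(b) The first two claims follow from \eqref{eq:2.2}, since $V_k^D=k^4$ outside $D$. Consequently, if $D'\Subset D$, then $u_{D'}(t)\in H^1_0(D(t))$ for almost all $t$. This property defines a closed subspace of $L^2(0,T;H^1)$. By (a) and \eqref{eq:2.2}, $u_D$ lies in its weak closure.

(c) Let $u_k=u_{V_k^D}$ and let $\zeta\in C_c^\infty(D)$ be scalar. For large $k,l$ both potentials vanish on the support of $\zeta$. Testing the difference of the equations with $\zeta^2(u_k-u_l)$ gives
\[
\iint\zeta^2|\nabla(u_k-u_l)|^2\leq C_\zeta\iint|u_k-u_l|^2 .
\]
So $\nabla u_k\to\nabla u_D$ in $L^2$ on compact subsets of $D$, and we may pass to the limit in \eqref{eq:2.1}.

(d) Consider two problems which agree on $D$. Let $D'\Subset D$ and choose $\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $D'$. Let $e_k$ be the difference of the two solutions with potential $V_k^{D'}$. Testing with $\zeta^2e_k$ and using \eqref{eq:2.2}, we get
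\[
\sup_t\|\zeta e_k(t)\|_2^2\leq C_\zeta\iint_{S\setminus D'}\big(|e_k|^2+|e_k||\nabla e_k|\big)\longrightarrow0 .
\]
Thus the two solutions on $D'$ coincide. Now apply (a).
\end{proof}

For a cylinder $[0,T)\times\Omega$, (b) and (c) say that $u_D$ is the usual variational solution. In general (b) and (c) alone do not determine $u_D$: if $D=Q\setminus\{t=t_0\}$, they also hold for $u_Q$. By (a), our choice is the one given by Wiener's method of exhaustion.

\section{Domain convergence and thermal capacity}\label{sec:5}

In view of Theorem~\ref{th:1.3}, it remains to decide when $\rho_A(D_n,D)\to0$. First we show that the intersection appearing in $\rho_A$ needs no separate hypothesis.

\begin{prop}\label{prop:5.1}
Let $A$ be a real elliptic matrix. If $w^A_{D_n}\to w^A_D$ weakly in $L^2(Q)$, then $\rho_A(D_n,D)\to0$.
\end{prop}

\begin{proof}
We drop the superscript $A$. By \eqref{eq:2.2}, $w_{D_n}\to w_D$ weakly in $L^2(0,T;H^1)$. Let $D'\Subset D$ and choose $\zeta\in C_c^\infty(D)$ with $\zeta\geq1_{D'}$. The affine functional
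\[
\Phi(y)=\int\zeta(0)+\iint\big(\zeta+y\,\partial_t\zeta-A\nabla y\cdot\nabla\zeta\big)
\]
is weakly continuous on $L^2(0,T;H^1)$. We have $\Phi(w_D)=0$ by Proposition~\ref{prop:4.3}\,(c), and $\Phi(w_{V'})=\iint V'w_{V'}\zeta$ for each potential $V'$.

Fix $n$, and let $V=V_{k^2}^{D'}$ and $V'=V_k^{D_n}$. The function $y=w_V-w_{V\vee V'}$ vanishes at $t=0$, and
\[
(L+V)y=(V\vee V'-V)\,w_{V\vee V'}\leq V'w_{V'} .
\]
Formula \eqref{eq:2.3} for the constant function $1$ shows that $\iint Vv_V\leq|S|$. Hence $\iint_{S\setminus D'}v_V\leq|S|k^{-8}$. Using \eqref{eq:2.3} for $y$ and splitting $S$ into $D'$ and its complement, we obtain
\[
\iint y\leq\iint V'w_{V'}v_V\leq T\,\Phi(w_{V'})+(T+1)|S|k^{-4}.
\]
As $k\to\infty$, Proposition~\ref{prop:4.2} yields
\[
\iint(w_{D'}-w_{D'\cap D_n})\leq T\,\Phi(w_{D_n}).
\]
The right-hand side tends to $0$ as $n\to\infty$. Since $w_{D\cap D_n}\geq w_{D'\cap D_n}$, it follows that $\liminf_n\iint w_{D\cap D_n}\geq\iint w_{D'}$. Letting $D'$ increase to $D$, we may replace $w_{D'}$ by $w_D$ in this inequality. Since $\iint w_{D_n}\to\iint w_D$, the claim follows.
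\end{proof}

\begin{prop}\label{prop:5.2}
One has $\rho_I(D_n,D)\to0$ if and only if conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{th:1.2} hold. In place of {\rm(b)}, it suffices that each point of $Q$ has a neighbourhood whose relatively open subsets $U$ satisfy the inequality in {\rm(b)}.
\end{prop}

\begin{proof}
Only the paths meeting $\overline B$ matter, and they form a set of finite measure. In both directions it is enough to prove the conclusion for a subsequence of any given subsequence. With a path on $[0,T]$ we associate the compact set
\[
M=\{t\in[0,T]:(t,X_t)\notin D\},
\]
and similarly $M_n$. These sets contain $T$, and $\tau_D^s=\min(M\cap[s,T])$.

a) We claim that $\tau^s_{D_n}\to\tau^s_D$ for $\mu$-almost all $s$ if and only if
\begin{itemize}
\item[($*$)] each cluster point of a sequence $t_n\in M_n$ lies in $M$, and
\item[($**$)] each $t\in M$ is the limit of a sequence $t_n\in M_n$.
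\end{itemize}
Indeed, ($*$) gives $\liminf\tau^s_{D_n}\geq\tau^s_D$ for all $s$. Property ($**$) gives $\limsup\tau_{D_n}^s\leq\tau^s_D$, except possibly when $s>0$ is a point of $M$ which is isolated from the right. There are only countably many such points.

Conversely, assume convergence for $s=0$ and for a dense set of $s$. If $t\notin M$, choose such an $s$ with $[s,t]\cap M=\emptyset$, where $s<t$ unless $t=0$. Then $\tau_D^s>t$, and so $M_n$ eventually avoids a neighbourhood of $t$. If $t\in M$, choose such an $s\leq t$ close to $t$. Then $\tau^s_{D_n}\in M_n$ tends to a point of $[s,t]$. This proves the claim.

Observe that, for a path with property ($*$) and a compact set $K\subset Q$,
\begin{equation}\label{eq:5.1}
H(K\setminus D_n)\mbox{ for infinitely many }n\quad\Longrightarrow\quad H(K\setminus D).
\end{equation}

b) Let $\rho_I(D_n,D)\to0$. By \eqref{eq:4.1} and a), after passing to a subsequence, almost all paths satisfy ($*$) and ($**$). If $K\subset D$ is compact, then \eqref{eq:5.1} and dominated convergence give (a). If $U$ is relatively open, then by ($**$) almost every path in $H(U\setminus D)$ lies in $H(U\setminus D_n)$ for large $n$. Fatou's lemma gives (b).

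c) Assume (a) and the local form of (b). Choose increasing compact sets $K_n\subset D$ whose relative interiors cover $D$. After passing to a subsequence of $(D_n)$, we have $\sum_n\capa(K_n\setminus D_n)<\infty$. By the Borel--Cantelli lemma, almost all paths satisfy ($*$).

Consider relatively open balls $U$ whose closure is a compact subset of $Q$. For a fixed centre, $\capa(U\setminus D)$ is monotone in the radius. Hence
\begin{equation}\label{eq:5.2}
\capa(\overline U\setminus D)=\capa(U\setminus D)
\end{equation}
for all but countably many radii. So $Q$ has a countable base ${\mathcal U}$ of such balls satisfying both \eqref{eq:5.2} and (b). Let $U\in{\mathcal U}$, $H=H(U\setminus D)$ and $H_n=H(U\setminus D_n)$. By \eqref{eq:5.1} and \eqref{eq:5.2}, $\PP(H_n\setminus H)\to0$. Therefore, by (b),
\[
\PP(H\setminus H_n)=\PP(H)-\PP(H_n)+\PP(H_n\setminus H)\longrightarrow0 .
\]
Pass to a diagonal subsequence along which these numbers are summable for each $U\in{\mathcal U}$. Then, for almost every path and all $U\in{\mathcal U}$, the event $H(U\setminus D)$ implies $H(U\setminus D_n)$ for large $n$. This gives ($**$) for those $t\in M$ with $(t,X_t)\in Q$. The other points of $M$ belong to every $M_n$. By a), \eqref{eq:4.1} and dominated convergence, $\rho_I(D_n,D)\to0$.
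\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1.2}]
$(ii)\Rightarrow(iii)$ By Proposition~\ref{prop:5.1}, $\rho_A(D_n,D)\to0$. Enlarging $\Lambda$, we may assume that $a$ and $A$ have the same constant. For bounded $F$ and $u_0$, Theorem~\ref{th:1.3} gives (iii) with the stated uniformity. The general case follows from the uniform Lipschitz dependence on the data.

$(iii)\Rightarrow(i)$ In particular $w^I_{D_n}\to w_D^I$. Apply Propositions~\ref{prop:5.1} and~\ref{prop:5.2}.

$(i)\Rightarrow(ii)$ By Proposition~\ref{prop:5.2}, $\rho_I(D_n,D)\to0$. By Theorem~\ref{th:1.3}, (ii) holds for every $A$.
\end{proof}

We write $D_n\to D$ if the conditions of Theorem~\ref{th:1.2} hold. The next example shows the limits of both main theorems.

\begin{exam}\label{ex:5.3}
Let $d=1$, $0<t_0<T$ and $t_n=t_0+n^{-2}$. Let $P,P'\subset\R$ be open $\ell$-periodic sets with finitely many components per period. Put $D=Q\setminus\{t=t_0\}$ and
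\[
D_n=Q\setminus\big(\{(t_0,x):nx\notin P\}\cup\{(t_n,x):nx\notin P'\}\big).
\]
Consider $\partial_tu-c\Delta u=f$ with $\re c>0$, viewed as a system with $N=2$. Then $u_{D_n}$ is obtained by solving the equation in $Q$ and multiplying the solution by $1_P(n\,\cdot)$ at time $t_0$ and by $1_{P'}(n\,\cdot)$ at time $t_n$. For $c>0$ this follows from the Feynman--Kac formula. It extends to all $c$, since $u_{D_n}$ is holomorphic in $c$ by Vitali's theorem.

Let $\Delta_B$ be the Dirichlet Laplacian on $B$, and put
\[
\Gamma_c(x)=(4\pi c)^{-1/2}e^{-x^2/(4c)},\qquad\gamma(c)=\frac1\ell\int_{P'\cap(0,\ell)}\Gamma_c*1_P .
\]
Rescaling shows that $1_{P'}(n\,\cdot)\,e^{cn^{-2}\Delta_B}\,1_P(n\,\cdot)$ tends to $\gamma(c)I$ in the weak operator topology. Since the semigroup is compact,
\begin{equation}\label{eq:5.3}
u_{D_n}-u_D\longrightarrow\gamma(c)\,1_{\{t>t_0\}}\,e^{c(t-t_0)\Delta_B}u_Q(t_0)\quad\mbox{in }L^2(Q).
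\end{equation}

a) Let $c\notin\R$. The argument of $\Gamma_c$ takes all values on $(0,\infty)$. So there are $0<x_1<x_2<x_3$ such that $0$ is interior to the triangle with vertices $\Gamma_c(x_j)$. For $P=(-\delta,\delta)+\ell\Z$ with $\delta$ small and $\ell$ large, the same holds for $g=\Gamma_c*1_P$. The map
\[
\R^3\to\C,\qquad(r_1,r_2,r_3)\mapsto\sum_j\int_{x_j-r_j}^{x_j+r_j}g
\]
has a surjective derivative at $0$, whose kernel is spanned by a vector with positive entries. By the implicit function theorem it has a zero with small $r_j>0$. For $P'=\bigcup_j(x_j-r_j,x_j+r_j)+\ell\Z$ we get $\gamma(c)=0$, whereas $\gamma(1)>0$. By \eqref{eq:5.3}, all solutions for $\partial_t-c\Delta$ converge to those on $D$, but $w^I_{D_n}$ does not converge to $w^I_D$.

b) Let $P=(0,1)+2R\Z$ and $P'=P+R$. For $c>0$ we have $R^{-2}\log\gamma(c)\to-1/(4c)$ as $R\to\infty$. The domain $D\cap D_n$ corresponds to $P=\emptyset$. Thus \eqref{eq:5.3} shows that $\rho_I(D_n,D)$ tends to a fixed positive multiple of $\gamma(1)$. An estimate as in Theorem~\ref{th:1.3} for $a(\xi)=\Lambda\xi$ and $A=I$ therefore implies $\gamma(\Lambda)\leq C\gamma(1)^\theta$ for all large $R$. This forces $\theta\leq1/\Lambda$. We do not know the best exponent.
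\end{exam}

\section{Stable domains}\label{sec:6}

By Proposition~\ref{prop:4.3}, approximation from inside always leads to $u_D$. Keldysh's question is whether approximation from outside does so too. Let $\overline D$ be the closure of $D$ in $Q$, and let $D^\varepsilon=\{q\in Q:\dist(q,D)<\varepsilon\}$.

\begin{thm}\label{th:6.1}
For a domain $D$ the following are equivalent:
\begin{itemize}
\item[(i)] $\capa(U\setminus D)=\capa(U\setminus\overline D)$ for each relatively open $U\subset Q$;
\item[(ii)] each point of $Q$ has a neighbourhood whose relatively open subsets $U$ satisfy this equality;
\item[(iii)] $D_n\to D$ whenever $|D_n\setminus\overline D|\to0$ and each compact subset of $D$ lies in $D_n$ for large $n$;
\item[(iv)] $w^A_{D^{1/n}}\to w^A_D$ in $L^2(Q)$ for some real elliptic matrix $A$.
\end{itemize}
We then call $D$ \emph{stable}.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ and $(iii)\Rightarrow(iv)$ are clear.

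$(ii)\Rightarrow(iii)$ Condition (a) of Theorem~\ref{th:1.2} holds trivially. The $\PP$-integral of the time which $(t,X_t)$ spends in $D_n\setminus\overline D$ equals $|D_n\setminus\overline D|$. After passing to a subsequence, this time tends to $0$ for almost every path. A path which meets the relatively open set $U\setminus\overline D$ spends a positive time there. So almost every such path meets $U\setminus D_n$ for large $n$. Hence $\liminf\capa(U\setminus D_n)\geq\capa(U\setminus\overline D)$, and Proposition~\ref{prop:5.2} applies.

$(iv)\Rightarrow(i)$ By Theorem~\ref{th:1.2},
\[
\capa(U\setminus D)\leq\liminf_n\capa(U\setminus D^{1/n})\leq\capa(U\setminus\overline D).
\]
The reverse inequality is obvious.
\end{proof}

\begin{cor}\label{cor:6.2}
Assume that each point of $\overline D\setminus D$ has a neighbourhood $G$ in $Q$ and a vector $e\in\R^{1+d}$ such that $(G\setminus D)+\lambda e\subset Q\setminus\overline D$ for all small $\lambda>0$. Then $D$ is stable.
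\end{cor}

\begin{proof}
Let $U\subset G$ be relatively open and let $K\subset U\setminus D$ be compact. For small $\lambda$ we have $K+\lambda e\subset U\setminus\overline D$. Thus $\capa(K)=\capa(K+\lambda e)\leq\capa(U\setminus\overline D)$. Taking the supremum over $K$ gives (ii) near the points of $\overline D\setminus D$. Near the other points (ii) is trivial.
\end{proof}

The corollary applies whenever $D$ lies locally on one side of a continuous graph. Any direction in space-time is allowed, except that at $t=0$ we take a spatial one. Thus the solutions of all systems depend continuously on such a domain in the sense of (iii), however fast its boundary moves.

\section{Uniform convergence}\label{sec:7}

We close with the mode of convergence studied in \cite{ACM23}. Let $A$ be a real elliptic matrix, and consider the scalar equation $Lu=f$ with bounded $f$ and $u_0$. We need two facts from the De Giorgi--Nash--Moser theory \cite{AS67}. First, weak solutions are continuous in the interior, and non-negative supersolutions obey the strong minimum principle. Second, let $Z_r=(t_0-r^2,t_0+r^2)\times B(x_0,r)$. If $Ly\leq\beta$ weakly in $Z_{2r}$ for a constant $\beta\geq0$, then
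\begin{equation}\label{eq:7.1}
\mathop{\rm ess\,sup}_{Z_r}y\leq C\big(r^{-(d+2)/2}\|y^+\|_{L^2(Z_{2r})}+\beta r^2\big),\qquad C=C(d,\Lambda).
\end{equation}

We use the representative of $u_D$ which is continuous in $D\cap\{t>0\}$ and zero outside $D$. We call $D$ \emph{regular for $A$} if $w^A_D$ is continuous on $(0,T)\times\T$. A cylinder over a Dirichlet regular set is regular for $A=I$.

\begin{thm}\label{th:7.1}
Let $D$ be regular for $A$ and let $D_n$ be arbitrary domains. The following are equivalent:
\begin{itemize}
\item[(i)] $D_n\to D$, and each compact subset of $D\cap\{t>0\}$ lies in $D_n$ for large $n$;
\item[(ii)] for all bounded $f,u_0$ and all $\varepsilon>0$, one has $u_{D_n}\to u_D$ uniformly on $[\varepsilon,T-\varepsilon]\times\overline B$.
\end{itemize}
In that case the convergence is also uniform with respect to data satisfying $|f|\leq1$ and $|u_0|\leq1$.
\end{thm}

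\begin{proof}
Write $w=w_D^A$, $w_n=w^A_{D_n}$ and $Q_\varepsilon=[\varepsilon,T-\varepsilon]\times\overline B$.

$(ii)\Rightarrow(i)$ By bounded convergence $w_n\to w$ in $L^2(Q)$, and so $D_n\to D$. Since $w\geq0$ and $Lw=1$ in $D$, the strong minimum principle gives $w>0$ in $D\cap\{t>0\}$. Hence $w_n>0$ on a given compact subset of this set for large $n$. That subset then lies in $D_n$.

$(i)\Rightarrow(ii)$ Let $q\in Q_\varepsilon$ be the centre of $Z_r$, with $r$ small, and let $m=\sup_{Z_{2r}}w$. For each potential $V$ we have $L(w_V-m)\leq1$ in $S$. Apply \eqref{eq:7.1} with $V=V_k^{D_n}$ and let $k\to\infty$. Since $(w_n-m)^+\leq|w_n-w|$ on $Z_{2r}$, we get
\[
w_n(q)\leq\sup_{Z_{2r}}w+C\big(r^{-(d+2)/2}\|w_n-w\|_2+r^2\big).
\]
Here we used that $w_n$ is continuous at $q$ if $q\in D_n$, and that $w_n(q)=0$ otherwise. Let $n\to\infty$ and then $r\to0$. Since $w$ is uniformly continuous near $Q_\varepsilon$,
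\begin{equation}\label{eq:7.2}
\limsup_{n\to\infty}\ \sup_{Q_\varepsilon}\,(w_n-w)\leq0 .
\end{equation}

Now let $|f|\leq1$, $|u_0|\leq1$ and $\delta>0$. The set $K=Q_\varepsilon\cap\{w\geq\delta\}$ is a compact subset of $D$. By (i), a fixed neighbourhood of $K$ lies in $D\cap D_n$ for large $n$, and $L(u_{D_n}-u_D)=0$ there. By \eqref{eq:7.1}, Theorem~\ref{th:1.3} and Proposition~\ref{prop:5.2}, $u_{D_n}-u_D\to0$ uniformly on $K$, and uniformly in the data.

The maximum principle for the penalized problems gives $|u_D|\leq w$ and $|u_{D_n}|\leq w_n$. So by \eqref{eq:7.2}, for large $n$,
\[
|u_{D_n}-u_D|\leq w_n+w\leq3\delta\quad\mbox{on }Q_\varepsilon\setminus K .
\]
This proves (ii) and the last assertion.
\end{proof}

The idea of estimating $w_n-w$ from above by a mean value inequality comes from the elliptic theory \cite{AD07,BD06}. For cylinders and $A=I$, assertion (ii) contains the conclusion of \cite[Corollary 8.4]{ACM23}. In Theorem~\ref{th:7.1} the coefficients enter only through the regularity of the limit domain; condition (i) does not involve them.

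\end{document}
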